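\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{tikz-cd}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\wt}{\vartriangleright}
\newcommand{\bt}{\blacktriangleright}
\renewcommand{\wp}{\diamond}
\newcommand{\bp}{\mathbin{\scriptstyle\blacklozenge}}
\newcommand{\ot}{\otimes}
\newcommand{\id}{\mathrm{id}}
\newcommand{\UU}{\mathrm{U}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\numberwithin{equation}{section}

\begin{document}
\setlength{\parindent}{0pt}
\setlength{\parskip}{3pt}

\title{\textbf{A short proof of the infinitesimal post-Lie and post-Hopf algebra correspondence}}
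\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Rivezzi, Sciandra and Weber proved that enveloping algebras and primitive elements give an adjunction between infinitesimal post-Lie and infinitesimal post-Hopf algebras, and an equivalence in the connected cocommutative case in characteristic zero. We give a short proof which assumes no result on post-Lie or post-Hopf algebras. On a suitable spanning set of the enveloping algebra, the post-Hopf identities are instances of the iterated Leibniz rule. This holds over any commutative ring, and the infinitesimal statement is the case of the dual numbers. The adjunction does not require the Poincar\'e--Birkhoff--Witt theorem, and the equivalence uses only the classical Cartier--Milnor--Moore theorem. The same construction removes the critical pair computations from the proof that the operad of infinitesimal post-Lie algebras is Koszul.
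\end{abstract}

\tableofcontents

\section*{Introduction}

A post-Lie algebra, in the sense of B.~Vallette \cite{Vallette}, is a Lie algebra $\g$ with a second product $\wt$ that behaves like a flat connection with parallel torsion \cite{ML}. Following the work of J.-M.~Oudom and D.~Guin on pre-Lie algebras \cite{OG}, K.~Ebrahimi-Fard, A.~Lundervold and H.~Munthe-Kaas \cite{ELM} extended $\wt$ to an operation $\wp$ on the enveloping algebra $\UU(\g)$. L.~Foissy \cite{Foissy} gave a second construction, passing through the tensor algebra. Y.~Li, Y.~Sheng and R.~Tang \cite{LST} axiomatized the resulting structure under the name of \emph{post-Hopf algebra}, and P.~Catoire \cite{Catoire} proved the corresponding Cartier--Milnor--Moore theorem.

Recently, A.~Rivezzi, A.~Sciandra and T.~Weber \cite{RSW} studied first-order deformations $\wt+\hbar\bt$ and $\wp+\hbar\bp$ which leave the underlying Lie or Hopf algebra fixed. Their main theorem \cite[Section~2.2.3]{RSW} provides, over any field, an adjunction
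\[
\begin{tikzcd}
\mathrm{IPLie} \arrow[rr,bend left,"\UU"] & \perp & \mathrm{IPHopf} \arrow[ll,bend left,"P"]
\end{tikzcd}
\]
between \emph{infinitesimal post-Lie algebras} and \emph{infinitesimal post-Hopf algebras}. In characteristic zero it restricts to an equivalence with the connected cocommutative objects.

That proof has two layers. The first is the undeformed correspondence, which is quoted; its extension theorem is also invoked over $\Bbbk[\hbar]/(\hbar^2)$, on the ground that the argument for fields carries over. In \cite{ELM,Foissy,Catoire} this layer is established by a series of inductions on monomials, for the descent to $\UU(\g)$, for the various identities, and for morphisms. The second layer treats $\bp$, with further computations for primitive elements and further inductions for functoriality and for the adjunction.

In this article we replace both layers by one short argument. The inductions just mentioned are laborious because ordinary monomials act in a complicated way: already $(xy)\wp z=x\wt(y\wt z)-(x\wt y)\wt z$. Let $D_x$ be the derivation extending $x\wt(-)$, and put $M_x(a)=xa+D_x(a)$. We work instead with the elements $M_{x^1}\cdots M_{x^n}(1)$, which act by plain composition:
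\[
\big(M_{x^1}\cdots M_{x^n}(1)\big)\wp b=D_{x^1}\cdots D_{x^n}(b).
\]
On these elements the post-Hopf identities are the iterated Leibniz rule, and compatibility with morphisms is immediate. One elementary lemma (Lemma~\ref{lem:span}) shows that they span, and also gives the descent from the tensor algebra to $\UU(\g)$. We need neither the Grossman--Larson product, nor the enveloping algebra of the subadjacent Lie algebra, nor a Poincar\'e--Birkhoff--Witt basis. The argument is therefore valid over any commutative ring. Over the dual numbers it gives the whole theorem (Theorem~\ref{thm:main}), with no separate induction for $\bp$.

The simplification lies in the arrangement of the proof, and its ingredients have earlier sources. The recursion defining $\wp$ is that of \cite{OG,ELM}, and the plan of first treating the tensor algebra of an arbitrary magma is Foissy's \cite{Foissy}. The operators $M_x$ were used by I.~Mencattini, A.~Quesney and P.~Silva \cite[Section~5]{MQS}, see also \cite[Section~3]{MQ}, to build a coalgebra isomorphism between the two enveloping algebras of a post-Lie algebra and to recover the Grossman--Larson product. Their approach is the closest to ours. On the tensor algebra, $x^1\cdots x^n\mapsto M_{x^1}\cdots M_{x^n}(1)$ is, up to conventions, the map $\phi_*$ of \cite{Foissy} and the inverse of Gavrilov's $K$-map, see \cite{AEMM}. Finally, dual numbers are already used in \cite{RSW} to motivate the axioms and to construct $\bp$ on $\UU(\g)$.

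Section~\ref{sec:prelim} fixes the definitions. Section~\ref{sec:ring} treats the correspondence over a commutative ring, and Section~\ref{sec:inf} deduces the main theorem. In Section~\ref{sec:operad} we apply the same construction to shorten the proof of the Koszulity theorem of \cite{RSW}. Section~\ref{sec:outlook} comments on the scope of the method.

\section{Preliminaries}\label{sec:prelim}

In this section and the next, modules, algebras and tensor products are taken over an arbitrary commutative ring $R$. Coproducts are written $\Delta(a)=a_1\ot a_2$. A \emph{derivation along} an algebra map $F$ is a linear map $\delta$ with $\delta(ab)=\delta(a)F(b)+F(a)\delta(b)$; it is determined by its values on generators.

\subsection{Post-Lie algebras and post-Hopf algebras}

\begin{definition}[\cite{Vallette}]
Let $\g$ be a Lie algebra with a bilinear operation $\wt$. Set $D_x:=x\wt(-)$ and $[x,y]_\wt:=[x,y]+x\wt y-y\wt x$. One calls $\g$ a \textbf{post-Lie algebra} if, for all $x,y,z\in\g$,
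\begin{align}
D_x[y,z]&=[D_xy,z]+[y,D_xz],\label{PL1}\\
[D_x,D_y]&=D_{[x,y]_\wt}.\label{PL2}
\end{align}
\end{definition}

\begin{definition}[\cite{LST}]
Let $H$ be a Hopf algebra with a bilinear operation $\wp$. Set $\alpha(a):=a\wp(-)$. One calls $H$ a \textbf{post-Hopf algebra} if $\alpha$ is invertible in the convolution algebra $\Hom(H,\End(H))$ and, for all $a,b,c\in H$,
\begin{align}
\varepsilon(a\wp b)&=\varepsilon(a)\varepsilon(b),\label{PH0}\\
\Delta(a\wp b)&=(a_1\wp b_1)\ot(a_2\wp b_2),\label{PH1}\\
a\wp(bc)&=(a_1\wp b)(a_2\wp c),\label{PH2}\\
a\wp(b\wp c)&=\big(a_1(a_2\wp b)\big)\wp c.\label{PH3}
\end{align}
\end{definition}

\subsection{Universal enveloping algebras and primitive elements}

The tensor algebra $T(V)$ of a module $V$ is a Hopf algebra in which $V$ is primitive. For a Lie algebra $\g$ we have $\UU(\g)=T(\g)/I$, where $I$ is the ideal generated by the primitive elements
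\[
r(x,y):=xy-yx-[x,y],\qquad x,y\in\g.
\]
We write $x$ also for the image of $x\in\g$ in $\UU(\g)$, without assuming that $\g\to\UU(\g)$ is injective. Let $P(H)$ be the Lie algebra of primitive elements of a Hopf algebra $H$. An algebra map $\UU(\g)\to H$ is a Hopf algebra map exactly when it sends $\g$ into $P(H)$. Hence restriction to $\g$ is a natural bijection
\begin{equation}\label{eq:classical}
\Hom_{\mathrm{Hopf}}\big(\UU(\g),H\big)\cong\Hom_{\mathrm{Lie}}\big(\g,P(H)\big).
\end{equation}
Over a field, $H$ is \emph{connected} if its coradical is spanned by $1$. The following classical result is the only theorem quoted in the proof of Theorem~\ref{thm:main}, where it enters in the last step.

\begin{theorem}[Cartier--Milnor--Moore {\cite{MM}, \cite[Sections~5.5 and~5.6]{Montgomery}}]\label{thm:CMM}
Over a field of characteristic zero, $\UU(\g)$ is connected cocommutative and the unit $\g\to P(\UU(\g))$ of \eqref{eq:classical} is bijective, for every Lie algebra $\g$. The counit $\UU(P(H))\to H$ is bijective for every connected cocommutative Hopf algebra $H$.
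\end{theorem}

\section{Post-Lie and post-Hopf algebras over a commutative ring}\label{sec:ring}

Whenever elements $x$ of an algebra come with operators $D_x$ on that algebra, we set
\[
M_x(a):=xa+D_x(a).
\]
For a word $w=(x^1,\dots,x^n)$ in such elements we write $D_w:=D_{x^1}\cdots D_{x^n}$ and $M_w:=M_{x^1}\cdots M_{x^n}$. Both are the identity when $w$ is empty.

\subsection{Primitive elements}

We begin by reading the post-Hopf axioms at a primitive element, as in \cite{LST}. This produces the formula on which the rest of the section is built.

\begin{proposition}\label{prop:primitive}
Let $(H,\wp)$ be a post-Hopf algebra. For $x\in P(H)$, the map $D_x:=\alpha(x)$ is a derivation of $H$, and for all words $w$ in $P(H)$ and all $b\in H$ we have
\begin{equation}\label{eq:key}
\alpha(M_w(b))=D_w\,\alpha(b),\qquad \alpha(M_w(1))=D_w.
\end{equation}
Moreover, $\wp$ restricts to a post-Lie structure $\wt$ on $P(H)$.
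\end{proposition}

\begin{proof}
The map $\alpha(1)$ is bijective, by convolution invertibility, and multiplicative, by \eqref{PH2}. So $1\wp1=1$. Then \eqref{PH3} gives $\alpha(1)^2=\alpha(1)$, whence $\alpha(1)=\id$. For $a=x$ primitive, \eqref{PH1}--\eqref{PH3} now read
\[
\Delta D_x=(D_x\ot\id+\id\ot D_x)\Delta,\qquad D_x(bc)=D_x(b)c+bD_x(c),\qquad D_x\,\alpha(b)=\alpha(M_x(b)).
\]
By the first two identities, $D_x$ kills $1$, preserves $P(H)$ and satisfies \eqref{PL1}. The third gives \eqref{eq:key}. It also gives \eqref{PL2}, because $M_x(y)-M_y(x)=[x,y]_\wt$.
\end{proof}

\subsection{Tensor algebras and universal enveloping algebras}

Let $V$ be a module with any bilinear operation $\wt$, and put $T:=T(V)$. For $x\in V$, let $D_x$ be the derivation of $T$ extending $x\wt(-)$. It depends linearly on $x$ and preserves each $V^{\ot n}$. In this subsection all words have their letters in $V$.

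\begin{lemma}\label{lem:span}
If a submodule $W\subseteq T$ is stable under all $D_x$, then every element of the left ideal $TW$ is a linear combination of elements $M_w(u)$ with $u\in W$. In particular, the elements $M_w(1)$ span $T$.
\end{lemma}

\begin{proof}
The span $N$ of the $M_w(u)$ contains $W$ and is stable under all $M_x$. Suppose that $V^{\ot n}W\subseteq N$. For $a\in V^{\ot n}W$ we also have $D_x(a)\in V^{\ot n}W$, so $xa=M_x(a)-D_x(a)\in N$. Thus $V^{\ot(n+1)}W\subseteq N$. For the last claim take $W=R1$.
\end{proof}

We now use \eqref{eq:key} as a definition.

\begin{proposition}\label{prop:extension}
The operation $\wt$ extends to a post-Hopf structure $\wp$ on $T(V)$. If $V=\g$ is a post-Lie algebra, then $\wp$ descends to a post-Hopf structure on $\UU(\g)$.
\end{proposition}

\begin{proof}
Define a linear map $\alpha\colon T\to\End(T)$ by recursion on the tensor degree:
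\begin{equation}\label{eq:recursion}
\alpha(1):=\id,\qquad \alpha(xa):=D_x\,\alpha(a)-\alpha(D_x(a))\qquad(x\in V,\ a\in V^{\ot n}).
\end{equation}
This says that $\alpha(M_x(a))=D_x\,\alpha(a)$, so \eqref{eq:key} holds. In particular $a\wp b:=\alpha(a)(b)$ extends $\wt$.

\emph{The identities.} For $x\in V$ we have four Leibniz rules:
\begin{align*}
D_x(bc)&=D_x(b)c+bD_x(c),& \Delta D_x&=(D_x\ot\id+\id\ot D_x)\Delta,\\
M_x(bc)&=M_x(b)c+bD_x(c),& \Delta M_x&=(M_x\ot\id+\id\ot M_x)\Delta.
\end{align*}
The upper right one compares two derivations along $\Delta$ that agree on $V$. The lower ones follow from the upper ones by adding left multiplication by $x$. When a rule is iterated along a word $w$, each letter goes to one of the two factors. We write $\sum$ for the resulting sum over all splittings of $w$ into complementary subwords $w',w''$.

By Lemma~\ref{lem:span}, it suffices to check \eqref{PH0}--\eqref{PH3} for $a=M_w(1)$. Then $a_1\ot a_2=\sum M_{w'}(1)\ot M_{w''}(1)$, and \eqref{eq:key} gives
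\begin{align*}
(a_1\wp b_1)\ot(a_2\wp b_2)&=\textstyle\sum D_{w'}(b_1)\ot D_{w''}(b_2)=\Delta(D_w(b)),\\
(a_1\wp b)(a_2\wp c)&=\textstyle\sum D_{w'}(b)\,D_{w''}(c)=D_w(bc),\\
a_1(a_2\wp b)&=\textstyle\sum M_{w'}(1)\,D_{w''}(b)=M_w(b).
\end{align*}
Since $D_w=\alpha(a)$, the first two lines are \eqref{PH1} and \eqref{PH2}. Applying $\alpha$ to the third gives \eqref{PH3}. Both sides of \eqref{PH0} equal $\varepsilon(b)$ if $w$ is empty, and vanish otherwise.

\emph{Descent.} Let $V=\g$ be a post-Lie algebra, and let $W$ be the span of the elements $r(x,y)a$ with $a\in T$, so that $I=TW$. By \eqref{PL1} we have $D_z(r(x,y))=r(z\wt x,y)+r(x,z\wt y)$, so $W$ and $I$ are stable under all $D_z$. As $\alpha(T)$ is spanned by the $D_w$, we get $T\wp I\subseteq I$. Next, \eqref{PL2} holds on all of $T$, both sides being derivations. Antisymmetrizing
\[
M_xM_y(a)=(xy+x\wt y)a+xD_y(a)+yD_x(a)+D_xD_y(a)
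\]
in $x$ and $y$ therefore yields
\[
r(x,y)a=\big([M_x,M_y]-M_{[x,y]_\wt}\big)(a).
\]
By \eqref{eq:key}, $\alpha$ sends this element to $\big([D_x,D_y]-D_{[x,y]_\wt}\big)\alpha(a)=0$. Thus $\alpha(W)=0$, and then $\alpha(I)=0$ by Lemma~\ref{lem:span} and \eqref{eq:key}. So $\wp$ descends to $\UU(\g)$, together with \eqref{PH0}--\eqref{PH3}.

\emph{Invertibility.} On either $T(V)$ or $\UU(\g)$ the usual geometric series applies. The map $\nu(a):=\varepsilon(a)\id-\alpha(a)$ kills $1$. If $m>n$, its convolution power $\nu^{*m}$ kills every product of $n$ generators, since each term of the iterated coproduct has $1$ in one of its $m$ factors. Hence $\sum_{m\geq0}\nu^{*m}$ is finite on each element, and it is a two-sided convolution inverse of $\alpha$.
\end{proof}

\subsection{Morphisms}

The same spanning set settles the question of morphisms.

\begin{proposition}\label{prop:morphisms}
Let $\g$ be a post-Lie algebra and $H$ a post-Hopf algebra. A Hopf algebra map $F\colon\UU(\g)\to H$ preserves $\wp$ if and only if its restriction $f\colon\g\to P(H)$ preserves $\wt$.
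\end{proposition}

\begin{proof}
Necessity is clear. If $f$ preserves $\wt$, then $FD_x$ and $D_{f(x)}F$ are derivations along $F$ that agree on $\g$. So they are equal, and consequently $FM_x=M_{f(x)}F$. Let $w$ be a word in $\g$, let $f(w)$ be its letterwise image, and put $a=M_w(1)$. Then $F(a)=M_{f(w)}(1)$, and \eqref{eq:key} in $\UU(\g)$ and in $H$ gives
\[
F(a\wp b)=F(D_w(b))=D_{f(w)}(F(b))=F(a)\wp F(b).
\]
These elements $a$ span $\UU(\g)$ by Lemma~\ref{lem:span}.
\end{proof}

\section{Infinitesimal post-Lie algebras and infinitesimal post-Hopf algebras}\label{sec:inf}

From now on we work over a field $\Bbbk$ and put $R:=\Bbbk[\hbar]/(\hbar^2)$. A subscript $R$ denotes extension of scalars, so that $V_R=V\oplus\hbar V$.

\subsection{Definitions and extension of scalars}

\begin{definition}[\cite{RSW}]
An \textbf{infinitesimal post-Lie algebra} is a post-Lie algebra $(\g,\wt)$ with a further bilinear operation $\bt$ whose left multiplications $E_x:=x\bt(-)$ satisfy
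\begin{align}
E_x[y,z]&=[E_xy,z]+[y,E_xz],\label{IPL1}\\
[D_x,E_y]+[E_x,D_y]&=E_{[x,y]_\wt}+D_{x\bt y-y\bt x}.\label{IPL2}
\end{align}
An \textbf{infinitesimal post-Hopf algebra} is a post-Hopf algebra $(H,\wp)$ with a further bilinear operation $\bp$ satisfying
\begin{align}
\Delta(a\bp b)&=(a_1\bp b_1)\ot(a_2\wp b_2)+(a_1\wp b_1)\ot(a_2\bp b_2),\label{IPH1}\\
a\bp(bc)&=(a_1\bp b)(a_2\wp c)+(a_1\wp b)(a_2\bp c),\label{IPH2}\\
a\bp(b\wp c)+a\wp(b\bp c)&=\big(a_1(a_2\bp b)\big)\wp c+\big(a_1(a_2\wp b)\big)\bp c.\label{IPH3}
\end{align}
With the Lie algebra maps, respectively Hopf algebra maps, that preserve both operations, these form the categories $\mathrm{IPLie}$ and $\mathrm{IPHopf}$.
\end{definition}

Every $R$-bilinear operation on $V_R$ is uniquely of the form $\wt+\hbar\bt$, with $\wt$ and $\bt$ bilinear operations on $V$. A $\Bbbk$-linear map $f$ preserves both $\wt$ and $\bt$ exactly when $f_R$ preserves $\wt+\hbar\bt$. The axioms above were designed in \cite{RSW} to make the next statement true; we include the verification.

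\begin{lemma}\label{lem:dual}
Let $\g$ be a Lie algebra and $H$ a Hopf algebra, each with two bilinear operations.
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item $(\g,\wt,\bt)$ is in $\mathrm{IPLie}$ if and only if $(\g_R,\wt+\hbar\bt)$ is a post-Lie algebra over $R$.
\item $(H,\wp,\bp)$ is in $\mathrm{IPHopf}$ if and only if $(H_R,\wp+\hbar\bp)$ is a post-Hopf algebra over $R$.
\end{enumerate}
\end{lemma}

\begin{proof}
The identities over $R$ are multilinear, so they can be tested on $\g$ and $H$. Their constant terms are the identities for $\wt$ and $\wp$. The coefficients of $\hbar$ in \eqref{PL1}, \eqref{PL2} and \eqref{PH1}--\eqref{PH3} are \eqref{IPL1}--\eqref{IPH3}. The coefficient of $\hbar$ in \eqref{PH0} is $\varepsilon(a\bp b)=0$. This is no extra condition, since applying $\varepsilon\ot\varepsilon$ to \eqref{IPH1} gives $\varepsilon(a\bp b)=2\varepsilon(a\bp b)$. Finally, the convolution algebra $\Hom_R(H_R,\End_R(H_R))$ is $\Hom(H,\End(H))_R$. As $\hbar^2=0$, an element of it is invertible if and only if its constant term is.
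\end{proof}

\subsection{The adjunction and the Cartier--Milnor--Moore theorem}

We can now prove the main theorem of \cite{RSW}, including the existence of the two functors.

\begin{theorem}\label{thm:main}
Let $\Bbbk$ be any field, let $(\g,\wt,\bt)$ be in $\mathrm{IPLie}$ and let $(H,\wp,\bp)$ be in $\mathrm{IPHopf}$.
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item The operations of $H$ restrict to an infinitesimal post-Lie structure on $P(H)$, and this defines a functor $P\colon\mathrm{IPHopf}\to\mathrm{IPLie}$.
\item The operations of $\g$ extend uniquely to an infinitesimal post-Hopf structure on $\UU(\g)$, and this defines a functor $\UU\colon\mathrm{IPLie}\to\mathrm{IPHopf}$.
\item Restriction to $\g$ is a natural bijection
\[
\Hom_{\mathrm{IPHopf}}\big(\UU(\g),H\big)\cong\Hom_{\mathrm{IPLie}}\big(\g,P(H)\big).
\]
\item If $\operatorname{char}\Bbbk=0$, this adjunction restricts to an equivalence between $\mathrm{IPLie}$ and the full subcategory of connected cocommutative objects of $\mathrm{IPHopf}$.
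\end{enumerate}
\end{theorem}

\begin{proof}
We have $P(H_R)=P(H)_R$, by comparing coefficients of $\hbar$. The enveloping algebra of $\g_R$ over $R$ is $\UU(\g)_R$, since the two have the same generators and relations. So, by Lemma~\ref{lem:dual}, Proposition~\ref{prop:primitive} applied to $H_R$ gives (i), with $P$ acting on morphisms by restriction. Likewise, Proposition~\ref{prop:extension} applied to $\g_R$ gives the extension in (ii).

Let $F\colon\UU(\g)\to H$ be a Hopf algebra map. By Proposition~\ref{prop:morphisms} applied to $F_R$, it preserves $\wp$ and $\bp$ if and only if its restriction to $\g$ preserves $\wt$ and $\bt$. For $F=\id$, with any other extension on the target, this is the uniqueness in (ii). For $F=\UU(f)$, with $f$ a morphism in $\mathrm{IPLie}$, it is the functoriality in (ii). For general $F$ it says that the natural bijection \eqref{eq:classical} restricts to (iii).

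The unit and counit of (iii) are therefore those of \eqref{eq:classical}. In the situation of (iv) they are bijective by Theorem~\ref{thm:CMM}, and bijective morphisms in $\mathrm{IPLie}$ and $\mathrm{IPHopf}$ are isomorphisms.
\end{proof}

\begin{remark}
The functor $\UU$ is the one of \cite{RSW}. Indeed, $x\bp(-)$ is the derivation extending $E_x$, and the coefficient of $\hbar$ in \eqref{eq:recursion} is the recursion used there:
\[
1\bp b=0,\qquad (xa)\bp b=x\bp(a\wp b)+x\wp(a\bp b)-(x\bp a)\wp b-(x\wp a)\bp b.
\]
Note also that some appeal to Theorem~\ref{thm:CMM} is to be expected, since its bijectivity statements are the special case of (iv) in which $\wt$, $\bt$ and $\bp$ vanish and $a\wp b=\varepsilon(a)b$.
\end{remark}

\section{On the operad of infinitesimal post-Lie algebras}\label{sec:operad}

This section is an application and is not needed for Theorem~\ref{thm:main}. As in \cite[Section~3]{RSW}, let $\operatorname{char}\Bbbk=0$. We use the following special case of the theorem of V.~Dotsenko and J.~Griffin on filtered distributive laws. Here $\mathcal W\bullet\mathcal V$ is the span of the quadratic monomials with outer operation in $\mathcal W$ and inner operation in $\mathcal V$.

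\begin{theorem}[{\cite[Section~5, Theorem~5.2]{DG}}]\label{thm:DG}
Let $\mathcal A$ and $\mathcal B$ be binary quadratic Koszul operads, generated by $\mathcal V$ and $\mathcal W$, and let $d\colon\mathcal W\bullet\mathcal V\to\mathcal V\bullet\mathcal W\oplus\mathcal W\bullet\mathcal W$ be an $\mathbb S_3$-equivariant linear map. Let $\mathcal E$ be generated by $\mathcal V\oplus\mathcal W$, subject to the relations of $\mathcal A$, those of $\mathcal B$, and $m=d(m)$ for $m\in\mathcal W\bullet\mathcal V$. Then composition is a surjection of $\mathbb S$-modules $\xi\colon\mathcal A\circ\mathcal B\to\mathcal E$. If $\xi$ is injective in arity $4$, then $\mathcal E$ is Koszul.
\end{theorem}

Let $\mathcal L$ be the Lie operad and let $\mathcal M_2$ be the free operad on two binary operations $\wt,\bt$ without symmetry. Both are Koszul. The identities \eqref{PL1}, \eqref{PL2}, \eqref{IPL1} and \eqref{IPL2} express $x\wt[y,z]$, $[x,y]\wt z$, $x\bt[y,z]$ and $[x,y]\bt z$ through monomials in which the bracket is outermost or absent. These expressions are antisymmetric in the two bracketed variables, so they define a map $d$ as above. For $\mathcal A=\mathcal L$ and $\mathcal B=\mathcal M_2$, the resulting $\mathcal E$ is the operad $\mathcal{IPL}$ of infinitesimal post-Lie algebras.

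In \cite[Section~3.2]{RSW}, the injectivity of $\xi$ is obtained by resolving critical pairs. We exhibit a model instead, in the spirit of the description of free post-Lie algebras in \cite{Vallette,Foissy}.

\begin{theorem}
The map $\xi\colon\mathcal L\circ\mathcal M_2\to\mathcal{IPL}$ is an isomorphism of $\mathbb S$-modules, and $\mathcal{IPL}$ is Koszul.
\end{theorem}

\begin{proof}
Let $X$ be a vector space and $B:=\mathcal M_2(X)$. By Proposition~\ref{prop:extension} applied to $(B_R,\wt+\hbar\bt)$, and by Lemma~\ref{lem:dual}, the two operations of $B$ extend to an infinitesimal post-Hopf structure on $T(B)$. Hence $P(T(B))$ is an infinitesimal post-Lie algebra, and the inclusion of $X$ extends to a morphism $\mathcal{IPL}(X)\to P(T(B))$. The composite
\[
\mathcal L(B)\xrightarrow{\ \xi_X\ }\mathcal{IPL}(X)\longrightarrow P(T(B))
\]
is a Lie algebra map which is the identity on $B$. It is thus the canonical map of the free Lie algebra into its enveloping algebra $T(B)$, which is injective. So $\xi_X$ is injective for every $X$. Taking multilinear parts, $\xi$ is injective in every arity, and Theorem~\ref{thm:DG} applies.
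\end{proof}

\section{Outlook}\label{sec:outlook}

\textbf{Higher-order deformations}: Propositions~\ref{prop:primitive}, \ref{prop:extension} and~\ref{prop:morphisms} give the adjunction between post-Lie and post-Hopf algebras over every commutative ring, with no flatness assumption. Over $\Bbbk[\hbar]/(\hbar^n)$ they cover deformations of any finite order, including those in which the Lie bracket is deformed too, as in \cite{LazST}.

\textbf{Deformed coproducts}: Propositions~\ref{prop:extension} and~\ref{prop:morphisms} rely on $\UU(\g)$ being generated by primitive elements. They therefore do not address the quantization of Lie bialgebras with a post-Lie structure proposed in \cite[Section~4]{RSW}, where a substitute for the elements $M_w(1)$ would be needed.

\end{document}
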